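\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{color}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{table}{section}

\newcommand{\PP}{\mathcal{P}}
\newcommand{\demph}[1]{{\color{blue}\textsl{#1}}}
\newcommand{\zero}{{\color{red}\mathbf{0}}}

\title{Modular Catalan Numbers by Deleting a Variable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Catalan number, parenthesization, $k$-associativity, ballot number.}

\begin{document}

\begin{abstract}
The modular Catalan number $C_{k,n}$ counts the parenthesizations of $x_0*\dotsb*x_n$ up to the $k$-associative law.
Hein and Huang found two closed formulas for it.
We give a short proof of both, directly from the definition.
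Deleting $x_0$ shows that a polynomial refinement of $C_{k,n}$ is computed by repeatedly multiplying by $1+z+\dotsb+z^{k-1}$ and truncating, and one vanishing coefficient solves this recurrence.
The proof uses no trees, lattice paths, Lagrange inversion, cycle lemma, or involutions.
\end{abstract}

\maketitle

\section{Introduction}

Let $*$ be a binary operation, and let $\PP_n$ be the set of parenthesizations of $x_0*\dotsb*x_n$, regarded as formal expressions.
A product written without parentheses is read from left to right, so $a*b*c$ means $(a*b)*c$.
For a fixed integer $k\ge1$, the \demph{$k$-associative law} is
\begin{equation}\label{eq:law}
(t_0*\dotsb*t_k)*t_{k+1}=t_0*(t_1*\dotsb*t_{k+1}).
\end{equation}
To apply it is to replace a subexpression having the form of one side by the other side, where the $t_i$ are arbitrary expressions.
Two elements of $\PP_n$ are \demph{$k$-equivalent} if finitely many applications lead from one to the other.
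The number of equivalence classes is the \demph{modular Catalan number} $C_{k,n}$ of Hein and Huang~\cite{HH}.
For example, addition is $1$-associative and $C_{1,n}=1$, while subtraction is $2$-associative and $C_{2,n}=2^{n-1}$ for $n\ge1$.

We write $\lambda\subseteq(k-1)^n$ if $\lambda=(\lambda_1,\dotsc,\lambda_n)$ is a sequence of integers with $k-1\ge\lambda_1\ge\dotsb\ge\lambda_n\ge0$, and we set $|\lambda|:=\lambda_1+\dotsb+\lambda_n$.
The value $m_\lambda(1^n)$ of the \demph{monomial symmetric function} is the number of distinct rearrangements of this sequence.
Our purpose is to give a simpler proof of the main result of~\cite{HH}.

\begin{theorem}[{Hein and Huang~\cite[Theorem 1.1]{HH}}]\label{thm:main}
If $k,n\ge1$, then
\[
C_{k,n}=\sum_{\substack{\lambda\subseteq(k-1)^n\\|\lambda|<n}}\frac{n-|\lambda|}{n}\,m_\lambda(1^n)
=\sum_{0\le j\le(n-1)/k}\frac{(-1)^j}{n}\binom nj\binom{2n-jk}{n+1}.
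\]
\end{theorem}

There are two proofs in~\cite{HH}.
Both pass from parenthesizations to binary trees and then to plane trees, and select one plane tree from each class by a condition on its degrees.
The first counts the selected trees by Lagrange inversion.
The second converts them to Dyck paths, proves a cycle lemma and a bijection between marked paths, and obtains the alternating sum from a sign-reversing involution.
Later extensions use the same tools: Dyck paths in Msapato's work on operations of higher arity~\cite{Msapato}, and Lagrange inversion in~\cite{HH2}.

We work with the parenthesizations themselves, and the only result we quote is the binomial theorem.
The saving comes from one operation, the deletion of $x_0$, which serves two purposes.
In Section~\ref{sec:codes} it shows that a parenthesization is determined by a sequence of integers, from which we get a unique representative for each class.
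In Section~\ref{sec:formulas} it gives a recurrence for these representatives, which a short induction solves.
Both formulas are then read from a single sum.

Several ingredients have precedents.
Our representatives, and the invariant modulo $k$ that separates them, are those of~\cite[\S2.3]{HH}, expressed without trees.
Cs\'ak\'any and Waldhauser~\cite{CW} note that the left parentheses determine a parenthesization, and our deletion is a form of the usual Catalan generating tree (see West~\cite{West}).
The coefficients in Proposition~\ref{prop:solve} are classical generalized ballot numbers.
Niederhausen and Sullivan~\cite{NS} obtain them from an equivalent recurrence for lattice paths using finite operator calculus, and they record our polynomial $Q_n$ as a generating function.
This polynomial also occurs in one form of Lagrange inversion~\cite[\S2.1]{Gessel}.
Our induction is a polynomial counterpart of the proof of the hitting time theorem by van der Hofstad and Keane~\cite{HK}.

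Section~\ref{sec:remarks} contains two by-products and a question, and is not needed for the proof.

\section{Parenthesizations and codes}\label{sec:codes}

Write $t\in\PP_n$ \demph{in full}, with a pair of parentheses around each of its $n$ products, including the outermost.
Every left parenthesis then belongs to a run of left parentheses immediately preceding a variable.
Let $d_i(t)\ge0$ be the length of the run before $x_i$.
The \demph{code} of $t$ is $(d_1(t),\dotsc,d_n(t))$, and the \demph{weight} $|t|$ is the sum of its entries.
The omitted number is $d_0(t)=n-|t|$.

By repeatedly splitting off right factors, an expression with first variable $x_i$ can be written uniquely as $x_i*s_1*\dotsb*s_h$ with $h\ge0$.
In full, it begins with exactly $h$ left parentheses.
For $n\ge1$ we define the \demph{deletion} of $x_0$ by
\[ t=x_0*t_1*\dotsb*t_\ell\quad\longmapsto\quad \bar t:=t_1*\dotsb*t_\ell, \]
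and we regard $\bar t$ as an element of $\PP_{n-1}$ by shifting indices.

\begin{lemma}\label{lem:delete}
For $n\ge1$, the map $t\mapsto(d_1(t),\bar t\,)$ is a bijection from $\PP_n$ to the set of pairs $(r,u)$ with $r\ge0$, $u\in\PP_{n-1}$, and $r+|u|<n$.
The code of $t$ is $d_1(t)$ followed by the code of $\bar t$.
In particular, a parenthesization is determined by its code.
\end{lemma}

\begin{proof}
Write $u\in\PP_{n-1}$ in the variables $x_1,\dotsc,x_n$ as $x_1*s_1*\dotsb*s_h$, where $h=n-1-|u|$.
In any factorization $u=t_1*\dotsb*t_\ell$, the factors $t_2,\dotsc,t_\ell$ are the last $\ell-1$ of the $s_j$.
Hence the solutions of $\bar t=u$ are exactly
\[ t=x_0*(x_1*s_1*\dotsb*s_r)*s_{r+1}*\dotsb*s_h,\qquad 0\le r\le h. \]
Here $d_1(t)=r$.
The runs before $x_2,\dotsc,x_n$ lie inside the $s_j$, so they are the same as in $u$.
This proves the first two statements, and the third follows by induction on $n$.
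\end{proof}

Call a parenthesization \demph{reduced} if all entries of its code are less than $k$.

\begin{lemma}\label{lem:reduced}
Every $k$-equivalence class contains exactly one reduced parenthesization.
\end{lemma}

\begin{proof}
Written in full, the two sides of \eqref{eq:law} are
\[
(\,\underbrace{(\dotsb(}_{k}\,t_0*t_1)*t_2)\dotsb*t_{k+1})
\qquad\text{and}\qquad
(\,t_0*\underbrace{(\dotsb(}_{k}\,t_1*t_2)\dotsb*t_{k+1})).
\]
Replacing the second by the first moves $k$ left parentheses from the front of $t_1$ to the front of $t_0$ and changes no other run.
Thus equivalent parenthesizations have congruent codes modulo $k$.
If both are reduced, then their codes are equal, so they coincide by Lemma~\ref{lem:delete}.

For existence, choose $t$ in the class with $\sum_i i\,d_i(t)$ as small as possible.
Suppose $h:=d_i(t)\ge k$ for some $i\ge1$.
The run before $x_i$ directly follows a $*$, so it opens the right factor of a subexpression $t_0*(x_i*s_1*\dotsb*s_h)$.
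This has the form of the right side of \eqref{eq:law}, with $t_1=x_i*s_1*\dotsb*s_{h-k}$.
Applying the law moves $k$ left parentheses to an earlier variable, contrary to the choice of $t$.
Hence $t$ is reduced.
\end{proof}

\begin{example}
The elements of $\PP_3$ and their codes are shown below.
\[
\begin{array}{ccc}
(((x_0*x_1)*x_2)*x_3) & ((x_0*(x_1*x_2))*x_3) & (x_0*((x_1*x_2)*x_3))\\
(0,0,0)&(1,0,0)&(2,0,0)\\[6pt]
((x_0*x_1)*(x_2*x_3)) & (x_0*(x_1*(x_2*x_3)))\\
(0,1,0)&(1,1,0)
\end{array}
\]
Deletion sends the upper three to $((x_1*x_2)*x_3)$ and the lower two to $(x_1*(x_2*x_3))$.
For $k=2$, all are reduced except the one with code $(2,0,0)$, so $C_{2,3}=4$.
\end{example}

\section{Closed formulas}\label{sec:formulas}

Write $[z^w]G$ for the coefficient of $z^w$ in a power series $G$, and set
\[
F:=1+z+\dotsb+z^{k-1},\qquad f_{n,w}:=[z^w]F^n,\qquad R_n:=\sum_{t\in\PP_n\text{ reduced}}z^{|t|}.
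\]
Lemma~\ref{lem:reduced} gives $C_{k,n}=R_n(1)$.
If $t$ corresponds to $(r,u)$ in Lemma~\ref{lem:delete}, then $|t|=r+|u|$, and $t$ is reduced exactly when $r<k$ and $u$ is reduced.
So, starting from $R_0=1$, we obtain $R_n$ from $FR_{n-1}$ by discarding the terms of degree at least $n$:
\begin{equation}\label{eq:rec}
R_n\equiv FR_{n-1}\pmod{z^n}\qquad\text{and}\qquad\deg R_n<n\qquad(n\ge1).
\end{equation}

\begin{proposition}\label{prop:solve}
If $n\ge1$, then
\[ R_n=\sum_{0\le w<n}\frac{n-w}{n}\,f_{n,w}\,z^w. \]
\end{proposition}

\begin{proof}
Extend the sum to all $w\ge0$:
\[ Q_n:=\sum_{w\ge0}\frac{n-w}{n}\,f_{n,w}\,z^w=F^n-\frac zn\,(F^n)'=(F-zF')\,F^{n-1}. \]
The first expression shows that $Q_n$ has no $z^n$ term, and the last shows that $Q_{n+1}=FQ_n$.
We must prove $R_n\equiv Q_n\pmod{z^n}$.
For $n=1$, both sides have constant term $1$.
If the congruence holds for $n$, then it also holds modulo $z^{n+1}$, since neither side has a $z^n$ term.
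Hence \eqref{eq:rec} gives
\[ R_{n+1}\equiv FR_n\equiv FQ_n=Q_{n+1}\pmod{z^{n+1}}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Setting $z=1$ in Proposition~\ref{prop:solve} gives
\begin{equation}\label{eq:sum}
C_{k,n}=\sum_{0\le w<n}\frac{n-w}{n}\,f_{n,w}.
\end{equation}
The number $f_{n,w}$ counts the sequences in $\{0,\dotsc,k-1\}^n$ with sum $w$.
Grouping these sequences by their weakly decreasing rearrangement $\lambda$ turns \eqref{eq:sum} into the first formula.

Since $n-w=[z^{n-1-w}](1-z)^{-2}$ for $w<n$, and $F=(1-z^k)/(1-z)$, we may also write \eqref{eq:sum} as
\[ C_{k,n}=\frac1n[z^{n-1}]\frac{F^n}{(1-z)^2}=\frac1n[z^{n-1}]\frac{(1-z^k)^n}{(1-z)^{n+2}}. \]
By the binomial theorem, $(1-z^k)^n=\sum_j(-1)^j\binom nj z^{jk}$ and $(1-z)^{-n-2}=\sum_{a\ge0}\binom{n+1+a}{n+1}z^a$.
The terms with $a=n-1-jk\ge0$ give the second formula.
\end{proof}

\begin{example}
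Table~\ref{tab:Q} lists the coefficients of $Q_n$ for $k=3$.
Below the first row, each entry is the sum of the entry above it and the two entries to the left of that one.
The diagonal of zeros therefore keeps the negative entries from affecting the positive ones, which are the coefficients of $R_n$.
\end{example}

\begin{table}[h]
\[
\begin{array}{c|rrrrrrrrrrr|c}
w&0&1&2&3&4&5&6&7&8&9&10&C_{3,n}\\ \hline
Q_1&1&\zero&-1&&&&&&&&&1\\
Q_2&1&1&\zero&-1&-1&&&&&&&2\\
Q_3&1&2&2&\zero&-2&-2&-1&&&&&5\\
Q_4&1&3&5&4&\zero&-4&-5&-3&-1&&&13\\
Q_5&1&4&9&12&9&\zero&-9&-12&-9&-4&-1&35
\end{array}
\]
\caption{Coefficients of $Q_n=(1-z^2)(1+z+z^2)^{n-1}$.}\label{tab:Q}
\end{table}

\section{Remarks and Questions}\label{sec:remarks}

\subsection{}
The generalized Motzkin number $M_{k-1,n}$ of~\cite{HH} counts, in our notation, the $u\in\PP_n$ for which all of $d_0(u),\dotsc,d_n(u)$ are less than $k$.
Multiplying such a $u$ on the left by a new variable gives each reduced element of $\PP_{n+1}$ of weight $n$ exactly once.
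Thus Proposition~\ref{prop:solve} also yields
\[ M_{k-1,n}=\frac1{n+1}[z^n]F^{n+1}. \]
Expanding this in the two ways used above gives the two formulas for $M_{k-1,n}$ in~\cite[\S4]{HH}.

\subsection{}
Since $C_{k,n}=[z^{n-1}]\,Q_n/(1-z)$, expanding $F^{n-1}=(z+(F-z))^{n-1}$ gives
\[ C_{k,n}=\sum_{0\le i\le n-1}\binom{n-1}{i}\,[z^i]\,\frac{(F-zF')(F-z)^i}{1-z}. \]
For $k=3$ the last factor is $[z^i](1+z)(1+z^2)^i=\binom{i}{\lfloor i/2\rfloor}$.
This recovers the formula of Gouyou-Beauchamps and Viennot discussed in~\cite[\S7.5]{HH}, where a version for general $k$ is requested.
The display above is one such version.

\subsection{}
Lehtonen and Waldhauser~\cite{LW} study a larger family of equivalence relations on $\PP_n$, defined by congruences that involve both the left and the right depths of the variables.
They leave open the problem of finding closed formulas for the numbers of classes in general.
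For which of these relations does deleting a variable lead to a recurrence like \eqref{eq:rec}?

\end{document}
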